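\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ketbra}[2]{|#1\rangle\langle#2|}
\newcommand{\adeg}{\widetilde{\deg}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{DQC1-completeness of normalized trace estimation\\ at constant locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

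\begin{document}
\maketitle

\begin{abstract}
Known DQC1-hardness proofs for the normalized trace $2^{-n}\tr[f(A)]$ of a local Hamiltonian $A$ need interactions among $\Theta(\log n)$ qubits. We show that constant locality suffices. From any circuit $U$ we construct a time-independent $2$-local Hamiltonian $H$ of polynomial size such that $e^{-iH}$ and $U$ have the same normalized trace, up to any inverse-polynomial error.

It follows that the hardness theorem of Ji, Li, Shao, Wang and Zhang holds for $2$-local Hamiltonians, with the same constant error as in their log-local reduction. Locality two is optimal unless $\mathrm{DQC1}\subseteq\mathrm{BPP}$. With no condition on successive approximation errors, we also show that every efficiently computable Lipschitz function of polynomially large approximate degree gives a DQC1-complete problem for $4$-local Hamiltonians at inverse-polynomial error. Here too locality two suffices if the degree is large away from the endpoints of the domain. The construction has no penalty terms. Its clock is a collection of unpolarized spins, which drives adiabatic switches whose dynamical phases cancel by symmetry.
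\end{abstract}

\section{Introduction}

The \emph{one clean qubit model} (DQC1) of Knill and Laflamme~\cite{KL} runs a polynomial-size circuit on one pure qubit and many maximally mixed ones, and reads out a single bit. Write
\[
\tau(M):=2^{-n}\tr[M]
\]
for the normalized trace of an operator $M$ on $n$ qubits. Estimating $\tau(U)$ for a circuit $U$ is the basic complete problem of the model~\cite{KL,SJ}. Many spectral sums $\tau(f(A))$ of a Hamiltonian $A$ are complete as well. Examples are partition functions, eigenvalue counts, and traces of powers and inverses~\cite{Bra,CM,GCD,EHL}. Ji, Li, Shao, Wang and Zhang~\cite{Ji} related this hardness to a single parameter, the approximate degree of $f$.

These results concern \emph{log-local} Hamiltonians, whereas the Hamiltonians of physics have few-body interactions. This leaves the following question.
\begin{quote}
\emph{Is estimating $\tau(f(A))$ still DQC1-hard when each term of $A$ acts on a constant number of qubits?}
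\end{quote}
Brand\~ao~\cite{Bra} asked this in 2008 for the partition function and the spectral density. Cade and Montanaro~\cite[Section~2]{CM} explained why the standard tools fail. A circuit with $m$ gates is encoded with a binary clock of $\log m$ qubits. A unary clock reduces the locality, but only an exponentially small fraction of its states are legal. An energy penalty excludes the illegal states from the ground space, yet they still dominate the trace. Perturbative gadgets with polynomially many mediator qubits have the same defect.

We answer the question affirmatively, using a clock that works in the maximally mixed state.

\subsection{Main results}

Throughout, $f:[a,b]\subseteq[-1,1]\to[-1,1]$ is continuous and may depend on the number of qubits $n$. An affine change of variable affects neither locality nor polynomial approximation, so we take $[a,b]=[-1,1]$ except in examples. Hypotheses on $f$ are required for all sufficiently large $n$.

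\begin{prob}[$k$-local normalized trace estimation with error $\gamma$]\label{prob}
Given a $k$-local Hamiltonian $A$ on $n$ qubits with spectrum in $[a,b]$, and a number $t$, decide whether $\tau(f(A))\ge t+\gamma$ or $\tau(f(A))\le t-\gamma$, promised that one of the two holds.
\end{prob}

Let $E_d$ be the least uniform error with which a polynomial of degree at most $d$ approximates $f$. The approximate degree is $\adeg_\varepsilon(f)=\min\{d:E_d\le\varepsilon\}$. We call $f$ \emph{admissible} if it has Lipschitz constant $\poly(n)$ and can be evaluated to accuracy $\eta$ in time $\poly(n,1/\eta)$. For admissible $f$ and $\gamma\ge1/\poly(n)$, the problem is in DQC1~\cite{CM}. Hardness refers to deterministic polynomial-time many-one reductions unless stated otherwise.

Our first result lowers the locality in the main theorem of~\cite{Ji} from $O(\log n)$ to $2$.

\begin{thm}[Constant error]\label{thm:const}
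Let $\varepsilon\in(0,1)$ and $\rho<1/2$ be constants. Suppose that $d:=\adeg_\varepsilon(f)=n^{\Theta(1)}$ and $E_d/E_{d-1}\le\rho$. Then for every constant $0<\gamma<(1-2\rho)\varepsilon$, the $2$-local problem with error $\gamma$ is DQC1-hard. It is DQC1-complete if $f$ is admissible.
\end{thm}

As in~\cite{Ji}, the reduction uses $d$ and a best (or nearly best) approximating polynomial. If $f$ is merely continuous, we assume that these can be computed in polynomial time. For admissible $f$ no such assumption is needed.

Our second result has no condition on $E_d/E_{d-1}$.

\begin{thm}[All Lipschitz functions]\label{thm:lip}
Let $f$ be admissible, and suppose that $\adeg_\varepsilon(f)=n^{\Omega(1)}$ for some $\varepsilon\ge1/\poly(n)$.
\begin{enumerate}
\item[(i)] The $4$-local problem is DQC1-complete for some error $\gamma=1/\poly(n)$.
\item[(ii)] Suppose the degree bound holds for the restriction of $f$ to $[-1+\sigma,1-\sigma]$, for a constant $\sigma>0$. Then the $2$-local problem is DQC1-complete for some error $\gamma=1/\poly(n)$.
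\end{enumerate}
\end{thm}

Three comments on the parameters are in order.
\begin{itemize}
\item Locality two cannot be lowered unless $\mathrm{DQC1}\subseteq\mathrm{BPP}$. A random eigenvalue of a $1$-local Hamiltonian is a sum of independent two-valued variables, so it can be sampled classically.
\item The degree hypothesis of Theorem~\ref{thm:lip} is essentially necessary. If $\adeg_\varepsilon(f)=n^{o(1)}$ for every inverse-polynomial $\varepsilon$, then expanding a polynomial of $A$ in Pauli operators solves the problem classically in time $2^{n^{o(1)}}$. Since $\varepsilon$ may tend to zero, the theorem also covers fixed functions such as $|x|$, whose approximate degree at constant error is $O(1)$.
\item The reduction in~\cite[Section~3]{Ji} tolerates errors below $E_{d-1}-2E_d$. So it too needs the ratio to stay away from $1/2$ in order to reach a constant error. Our proof of Theorem~\ref{thm:const} attains the same threshold.
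\end{itemize}

Both theorems rest on a new circuit-to-Hamiltonian construction.

\begin{thm}[Two-body simulation of circuit traces]\label{thm:sim}
Let $U$ be a circuit of $m$ one- and two-qubit gates on $n$ qubits, and let $\delta\in(0,1)$. In time $\poly(n,m,1/\delta)$ one can compute a time-independent $2$-local qubit Hamiltonian $H$ such that
\[
\bigl|\tau(e^{-iH})-\tau(U)\bigr|\le\delta .
\]
The number of qubits and the coefficients of $H$ are bounded by $\poly(n,m,1/\delta)$.
\end{thm}

For the usual examples we obtain the following.

\begin{cor}\label{cor:ex}
Let $T,\beta,\kappa,p=n^{\Theta(1)}$ be efficiently computable, with $p$ an integer. Estimating each of the following quantities is DQC1-complete:
\begin{enumerate}
\item[(i)] $\tau(\cos(TA))$ and $\tau(\sin(TA))$ for $2$-local $A$ with $\|A\|\le1$, at any constant error $0<\gamma<1$;
\item[(ii)] the normalized trace norm $\tau(|A|)$ for $2$-local $A$ with $\|A\|\le1$, at inverse-polynomial error;
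\item[(iii)] $\tau(e^{-\beta A})$ and $\tau(A^p)$ for $4$-local $A$ with spectrum in $[0,1]$, and $\tau(A^{-1})$ and $\tau(\log A)$ for $4$-local $A$ with spectrum in $[1/\kappa,1]$, at inverse-polynomial error.
\end{enumerate}
\end{cor}

A histogram of the spectrum of $H$, with inverse-polynomial resolution and accuracy, determines $\tau(e^{-iH})$ up to a small error. Hence spectral density estimation~\cite{Bra,GCD} is also DQC1-hard for $2$-local Hamiltonians, under nonadaptive Turing reductions.

\subsection{Technical overview}

Consider $N$ maximally mixed spins precessing in a uniform field. For large $N$, the operators $N^{-1/2}\sum_iX_i$ and $N^{-1/2}\sum_iY_i$ behave like the coordinates of a classical rotating vector. Coupling them to $1$-local operators $G_1,G_2$ takes only two-body terms, and it simulates the driven Hamiltonian
\begin{equation}\label{eq:drive}
G_R(\theta)=G_0+R\,(G_1\cos\theta+G_2\sin\theta).
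\end{equation}
The phase of the drive is random, which the trace does not notice. The difficulties are that the drive has only one frequency and that its amplitude $R$ is random. We must therefore make \eqref{eq:drive} run the same circuit for almost every $R$.

The zeros of $R\sin(\theta-\varphi)$ do not depend on $R$. A qubit in a strong field of this form, with a weaker transverse field, flips adiabatically at these zeros whatever its initial state. We use such flips to reverse the signs of fixed couplings among the data qubits. A suitable schedule of sign reversals implements any circuit.

Each such switch, however, acquires a large phase that depends on $R$, and these phases would wash out the trace. We therefore build a switch from two qubits, in such a way that one period of the drive flips both of them. A time-reversal symmetry $\Theta$ with $\Theta^2=-I$ then forces the evolution over two periods to be close to $-I$, for every $R$ in a wide range. This proves Theorem~\ref{thm:sim}.

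After error reduction, the eigenvalues of $H$ lie mostly near $2\pi\mathbb Z$ on yes-instances, and mostly near $\pi+2\pi\mathbb Z$ on no-instances. To detect this with a given $f$, we add a diagonal $1$-local Hamiltonian on new qubits and rescale. This replaces $f$ by an average of its translates. Under the ratio condition, we find an average that is nearly periodic and has constant amplitude. In general, we find an average that is close to a cosine plus a polynomial of constant degree, and the trace of that polynomial can be computed classically. A quadratic substitution, which doubles the locality, handles the endpoints.

\subsection{Comparison with previous work}

The closest work is~\cite{Ji}, which combines a binary clock with periodic Jacobi matrices. A note added to that paper reports a follow-up in which Lipschitz continuity replaces the ratio condition, again for log-local Hamiltonians. Theorem~\ref{thm:lip} reaches constant locality for the Lipschitz class and allows the degree to be measured at inverse-polynomial accuracy. We claim it only at inverse-polynomial error. Our proofs use neither of these earlier hardness results.

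Lowe, Kim, Bondesan and Hayakawa~\cite{LKBH} recently proved DQC1-hardness of spectral problems for $O(1)$-local Hamiltonians by changing the normalization. They divide by the dimension of a low-energy subspace, and they place the resulting problems in BQP under state-preparation assumptions. They also record that, with normalization by $2^n$, hardness of low-lying spectral density was known only in the log-local case. We keep the normalization by $2^n$, and so obtain completeness. Two-body Hamiltonian computers such as Nagaj's~\cite{Nag} require a specially prepared initial state. In Brand\~ao's hard instances for the partition function~\cite{Bra}, each local term can be taken positive semidefinite. In ours, only the whole Hamiltonian is guaranteed to be.

Several of our ingredients are standard: selective recoupling with Hadamard matrices~\cite{LCYY}, Landau--Zener passage~\cite{Zen}, phase cancellation by an echo~\cite{Hahn}, the correspondence between a periodic drive and a quantized field~\cite{Shi}, and the central limit theorem for collective spin operators~\cite{GVV}. What is new is the switch, its use to control the trace on the entire Hilbert space, and the reductions from $e^{-iH}$ to general $f$.

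\section{Preliminaries}

We write $X,Y,Z$ for the Pauli matrices and $\|\cdot\|$ for the operator norm or the uniform norm. Adding idle qubits does not change $\tau$. Real parameters are computed to a sufficiently small inverse-polynomial precision, and we do not track this rounding.

\subsection{One clean qubit model}

\begin{definition}
A promise problem is in DQC1 if there are a polynomial $p$ and polynomial-time generated circuits $U_x$ with the following property. Prepare the first qubit in $\ket0$ and the others in the maximally mixed state, apply $U_x$, and measure the first qubit. The outcome $1$ has probability $(1+\mu)/2$, where $\mu\ge1/p(|x|)$ on yes-instances and $\mu\le-1/p(|x|)$ on no-instances.
\end{definition}

Allowing $O(\log n)$ clean qubits does not change the class~\cite{SJ}.

\begin{prop}[Cade and Montanaro~\cite{CM}]\label{prop:in}
If $f$ is admissible and $A$ is log-local with spectrum in the domain of $f$, then $\tau(f(A))$ can be estimated to any inverse-polynomial error in DQC1.
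\end{prop}

The statement in~\cite{CM} asks that $f$ be computable in logarithmic space. Their circuit evaluates $f$ only at polynomially many points, so a precomputed table serves equally well.

We use the following amplified form of trace estimation. A version with a constant gap is stated in~\cite[Proposition~2.2]{Ji}, and error reduction with few clean qubits is studied in~\cite{FKM}. Appendix~\ref{app} gives a proof for completeness.

\begin{prop}\label{prop:amp}
Given an instance $x$ of a problem in DQC1 and $\delta\in(0,1)$, one can compute in time $\poly(|x|,1/\delta)$ a circuit $U$ with $|\tau(U)-1|\le\delta$ on yes-instances and $|\tau(U)+1|\le\delta$ on no-instances.
\end{prop}

\subsection{Time-dependent Hamiltonians}

The propagator $\cU_G(\theta,\theta_0)$ of a Hamiltonian $G(\theta)$ solves $i\partial_\theta\cU_G=G(\theta)\cU_G$ with $\cU_G(\theta_0,\theta_0)=I$. Duhamel's formula gives
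\begin{equation}\label{eq:duh}
\|\cU_G(\theta_1,\theta_0)-\cU_{\widetilde G}(\theta_1,\theta_0)\|\le\int_{\theta_0}^{\theta_1}\|G(\theta)-\widetilde G(\theta)\|\,d\theta .
\end{equation}

\begin{prop}[Adiabatic theorem, {\cite[Theorem~3]{JRS}}]\label{prop:ad}
Let $h(\theta)$ be a twice continuously differentiable Hermitian matrix on $[\theta_0,\theta_1]$. Let $P(\theta)$ be the eigenprojection of a simple eigenvalue that varies continuously and stays at distance at least $\Gamma$ from the other eigenvalues. Put $M_j=\max_\theta\|h^{(j)}(\theta)\|$ and $\cU=\cU_h(\theta_1,\theta_0)$. Then, with an absolute implied constant,
\[
\|\cU P(\theta_0)\cU^\dagger-P(\theta_1)\|
=O\!\left(\frac{M_1}{\Gamma^2}+(\theta_1-\theta_0)\Bigl(\frac{M_2}{\Gamma^2}+\frac{M_1^2}{\Gamma^3}\Bigr)\right).
\]
\end{prop}

\subsection{Polynomial approximation}\label{sec:poly}

We use the following classical facts~\cite{DL} about a polynomial $P$ of degree $d$, with $\|P\|$ taken on $[-1,1]$. Bernstein's inequality states that $|P'(x)|\sqrt{1-x^2}\le d\|P\|$. Markov's inequality states that $\|P'\|\le d^2\|P\|$. On any fixed larger interval, $|P|\le e^{O(d)}\|P\|$.

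Suppose $f$ is admissible and $d\le\poly(n)$. Linear programming on a fine grid then computes $E_d$, and a polynomial attaining it, up to any inverse-polynomial error. Markov's inequality controls the error between grid points.

\section{Proof of Theorem~\ref{thm:sim}}

In this section, ``polynomial'' means $\poly(n,m,1/\delta)$.

\subsection{From circuits to sign schedules}

The data register consists of qubits $0,1,\dots,n+2$. For $s\in\{\pm1\}^{n+3}$ and $J>0$, define
\begin{equation}\label{eq:HD}
H_D(s)=J\sum_{q\ge1}s_qX_q+J\sum_{0\le q<r}s_qs_rY_qY_r,\qquad H_D:=H_D(1,\dots,1).
\end{equation}

\begin{lem}\label{lem:sched}
One can compute in polynomial time a phase $\alpha$, polynomially bounded positive integers $J$ and $Q$, and a list of pairs $(q_j,\varphi_j)$, $j=1,\dots,p$, with the following properties. Each data qubit occurs an even number of times among the $q_j$. Each $\varphi_j\in(0,\pi)$ is an odd multiple of $\pi/(8Q)$. Finally, put
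\begin{equation}\label{eq:s}
s_q(\theta)=\prod_{j:\,q_j=q}\sgn\sin(\theta-\varphi_j).
\end{equation}
Then the propagator $U_D$ of $H_D(s(\theta))$ over $[0,4\pi]$ satisfies $|\tau(U_D)-e^{i\alpha}\tau(U)|\le\delta$.
\end{lem}

\begin{proof}
On qubits $1,\dots,n+2$, let
\[
W=\sum_{c=0}^{2}\ketbra{c+1}{c}\otimes I+\ketbra03\otimes U .
\]
Then $W^4=I\otimes U$. The operator $W$ is a product of $m+1$ gates on at most four qubits each. By the standard decompositions~\cite{Bar}, it is therefore, up to a known phase, a product of $m'=O(m+1)$ rotations $e^{-i\alpha_lP_l}$. Here $\alpha_l\in[0,2\pi)$ and each $P_l$ has the form $X_q$, $Y_q$ or $Y_qY_r$.

Replace every generator $Y_q$ by $Y_0Y_q$, and call the new product $W'$. It commutes with $Y_0$. Its block for $Y_0=1$ is $W$ up to the known phase. Its block for $Y_0=-1$ is the conjugate of the first block by $X^{\otimes(n+2)}$. Thus $\tau(W'^4)=e^{i\alpha}\tau(U)$ for a known $\alpha$.

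Take $J=2m'$. Then $W'$ is obtained in total time $\pi$ by applying each $JP_l$ for time $\alpha_l/J$, followed by the zero Hamiltonian. Each of these Hamiltonians is an average of $H_D(s)$ over $O(n)$ sign vectors. To see this, assign distinct nonconstant columns of a Sylvester--Hadamard matrix to the qubits, and let $s$ run through the rows. The average of $H_D(s)$ is zero. If instead $q$ receives the all-ones column, the average is $JX_q$. If instead $q$ and $r$ share a nonconstant column, it is $JY_qY_r$.

The first-order Trotter formula now gives a function $s:[0,\pi]\to\{\pm1\}^{n+3}$, constant on each of polynomially many intervals, whose propagator is within $\delta/8$ of $W'$. Move its breakpoints to the nearest odd multiples of $\pi/(8Q)$, and set $s=(1,\dots,1)$ within distance $\pi/(8Q)$ of $0$ and $\pi$. By \eqref{eq:duh}, this changes the propagator by at most $\delta/8$ for some polynomial $Q$.

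List a pair $(q,\varphi)$ whenever $s_q$ changes sign at $\varphi$. Every $q$ is listed an even number of times. Hence \eqref{eq:s} is the $\pi$-periodic extension of $s$, and $\|U_D-W'^4\|\le\delta$.
\end{proof}

\subsection{A switch that is insensitive to the amplitude}

A \emph{switch} consists of two qubits $a,b$ with Hamiltonian
\begin{equation}\label{eq:switch}
\begin{gathered}
h(\theta)=KR\,L(\theta)+K^{3/5}V,\\
L(\theta)=Z_a\sin\theta+Z_b\cos\theta,\qquad V=X_a+\tfrac12(X_aX_b+Y_aY_b).
\end{gathered}
\end{equation}
Put $w=K^{-3/10}$. We call $\theta$ \emph{regular} if its distance from $\frac\pi4\mathbb Z$ is at least $w$.

\begin{lem}\label{lem:switch}
There is an absolute constant $c_0$ for which the following holds. Let $R_0\ge2$, $R\in[1/R_0,R_0]$, $K\ge1$ and $\eta=R_0^{c_0}K^{-1/10}$. If $\theta_0$ and $\theta$ are regular and $\theta_0\le\theta\le\theta_0+4\pi$, then
\begin{align}
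\bigl\|\cU_h(\theta,\theta_0)^\dagger Z_aZ_b\,\cU_h(\theta,\theta_0)-\sgn(\sin\theta)\sgn(\sin\theta_0)Z_aZ_b\bigr\|&\le\eta,\label{eq:parity}\\
\bigl\|\cU_h(\theta_0+4\pi,\theta_0)+I\bigr\|&\le\eta.\label{eq:echo}
\end{align}
\end{lem}

\begin{proof}
In this proof, $O(\cdot)$ and $\Omega(\cdot)$ hide fixed powers of $R_0$. Both claims are trivial if $\eta\ge2$. By taking $c_0$ large, we may thus assume that $K$ exceeds any required fixed power of $R_0$, and that $w\le\pi/8$. We write $\approx$ for equality up to $O(K^{-1/10})$ in norm.

The matrix $L(\theta)$ is diagonal, with entries $L_x(\theta)$ for $x\in\{0,1\}^2$. The matrix $V$ has zero diagonal. The table lists all six pairs of basis states.
\[
\begin{array}{c|c|c|c}
(x,y)&L_x-L_y&\text{zeros modulo }\pi&V_{xy}\\\hline
(00,10),\ (01,11)&2\sin\theta&0&1\\
(01,10)&2\sqrt2\sin(\theta-\pi/4)&\pi/4&1\\
(00,01),\ (10,11)&2\cos\theta&\pi/2&0\\
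(00,11)&2\sqrt2\sin(\theta+\pi/4)&3\pi/4&0
\end{array}
\]
We split $[\theta_0,\theta]$ into at most $17$ intervals of regular points and at most $16$ windows $[\theta_*-w,\theta_*+w]$ with $\theta_*\in\frac\pi4\mathbb Z$. Everywhere, $\|h'\|,\|h''\|=O(K)$.

\emph{Regular intervals.} Here the diagonal entries of $KRL$ are $\Omega(Kw)=\Omega(K^{7/10})$ apart, while $\|K^{3/5}V\|\le2K^{3/5}$. So the gaps of $h$ are $\Omega(K^{7/10})$. Each eigenprojection stays within $O(K^{-1/10})$ of a fixed basis projection $\ketbra xx$. The error in Proposition~\ref{prop:ad} is $O(K^{1-14/10}+K^{2-21/10})=O(K^{-1/10})$. Hence the propagator is $\approx$ a diagonal unitary.

\emph{Windows.} Write $V=V_1+V_2$, where $V_1$ keeps the entries $V_{xy}$ with $L_x(\theta_*)=L_y(\theta_*)$. Let $h_1=KRL+K^{3/5}V_1$. We first show that $V_2$ can be dropped. Define $S(\theta)$ by
\[
S_{xy}=\frac{K^{3/5}(V_2)_{xy}}{KR\,(L_x-L_y)}
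\]
when $(V_2)_{xy}\neq0$, and $S_{xy}=0$ otherwise. For these pairs, $|L_x-L_y|=\Omega(1)$ throughout the window. Thus $\|S\|,\|S'\|=O(K^{-2/5})$, and $[KRL,S]=K^{3/5}V_2$. With both propagators started at $\theta_*-w$, we get
\[
\frac{d}{d\theta}\Bigl(\cU_{h_1}^\dagger(I+S)\,\cU_h\Bigr)
=\cU_{h_1}^\dagger\Bigl(iK^{3/5}(V_1S-SV)+S'\Bigr)\cU_h .
\]
The right side has norm $O(K^{1/5})$, and the window has length $2K^{-3/10}$. Hence $\cU_h\approx\cU_{h_1}$ across the window.

If $\theta_*\equiv\pi/2$ or $3\pi/4\pmod\pi$, then $V_1=0$ and $\cU_{h_1}$ is diagonal. Otherwise $h_1$ is a direct sum of scalars and of $2\times2$ blocks, one block for each crossing pair. Such a block has off-diagonal entry $K^{3/5}$, so its gap is at least $2K^{3/5}$. The error in Proposition~\ref{prop:ad} is $O(K^{1-6/5}+wK^{2-9/5})=O(K^{-1/10})$. At the two ends of the window, the difference of the diagonal entries has opposite signs and magnitude $\Omega(K^{7/10})$. So each eigenprojection moves from $\approx$ one basis projection to $\approx$ the other. Up to phases, the propagator therefore approximately exchanges the two basis states.

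\emph{Composition.} We have shown that $\cU_h(\theta,\theta_0)$ is $\approx$ a permutation matrix times a diagonal unitary. The permutation flips the bit $a$ at every point of $\pi\mathbb Z$ that is passed, and swaps the two bits at every point of $\pi/4+\pi\mathbb Z$. A flip reverses $Z_aZ_b$ and a swap preserves it. This proves \eqref{eq:parity}.

Let $F=\cU_h(\theta_0+2\pi,\theta_0)$. A full period contains two flips and two swaps in alternating order. Their product sends $x$ to its bitwise complement $\bar x$, so $F\ket x\approx\ket{\bar x}$ up to a phase.

Let $\Theta$ be complex conjugation followed by the real matrix $iY_aX_b$. It is antiunitary, with $\Theta^2=-I$ and $\Theta\ket x=\pm\ket{\bar x}$. The matrix $h(\theta)$ is real, and $Y_aX_b$ anticommutes with each of $Z_a$, $Z_b$, $X_a$, $X_aX_b$ and $Y_aY_b$. So $\Theta$ commutes with $-ih(\theta)$, and hence with $F$. Writing $F\ket x\approx z\,\Theta\ket x$ with $|z|=1$, we obtain
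\[
F^2\ket x\approx z\,F\Theta\ket x=z\,\Theta F\ket x\approx z\bar z\,\Theta^2\ket x=-\ket x .
\]
Since $h$ has period $2\pi$, this is \eqref{eq:echo}.
\end{proof}

\subsection{A driven two-body Hamiltonian}

We attach one switch $(a_j,b_j)$ to each pair $(q_j,\varphi_j)$ of Lemma~\ref{lem:sched}, and define
\begin{align}
G_0&=H_D+K^{3/5}\sum_{j=1}^p\Bigl(X_{a_j}Z_{q_j}+\tfrac12\bigl(X_{a_j}X_{b_j}+Y_{a_j}Y_{b_j}\bigr)\Bigr),\label{eq:G0}\\
G_R(\theta)&=G_0+KR\sum_{j=1}^p\Bigl(Z_{a_j}\sin(\theta-\varphi_j)+Z_{b_j}\cos(\theta-\varphi_j)\Bigr).\label{eq:GR}
\end{align}
This has the form \eqref{eq:drive}. The operator $G_0$ is $2$-local, $G_1$ and $G_2$ are $1$-local, and none of them depends on $R$.

\begin{lem}\label{lem:driven}
For $R_0\ge2$ there is $K=\poly(n,m,1/\delta,R_0)$ such that $\|\cU_{G_R}(4\pi,0)-U_D\otimes I\|\le\delta$ for all $R\in[1/R_0,R_0]$.
\end{lem}

\begin{proof}
Let $C$ be the product, over all $j$, of the controlled-$Z$ gates on $(a_j,q_j)$ and on $(b_j,q_j)$. Then $C=C^\dagger$. Put
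\[
\Pi_q=\prod_{j:\,q_j=q}Z_{a_j}Z_{b_j}.
\]
Conjugation by $C$ multiplies $X_q$ and $Y_q$ by $\Pi_q$, and it sends $X_{a_j}Z_{q_j}$ to $X_{a_j}$. It fixes $X_{a_j}X_{b_j}$, $Y_{a_j}Y_{b_j}$ and all $Z$ operators. Therefore
\[
CG_R(\theta)C=h_{\rm all}(\theta)+CH_DC,\qquad h_{\rm all}(\theta)=\sum_jh_j(\theta-\varphi_j),
\]
where $h_j$ is \eqref{eq:switch} on the $j$th switch. The operator $CH_DC$ is \eqref{eq:HD} with $\Pi_q$ in place of $s_q$.

The propagator $T(\theta)=\cU_{h_{\rm all}}(\theta,0)$ is a tensor product over the switches. In the interaction picture,
\[
C\,\cU_{G_R}(4\pi,0)\,C=T(4\pi)\,\cU_{H_I}(4\pi,0),
\]
where $H_I(\theta)$ is \eqref{eq:HD} with $T(\theta)^\dagger\Pi_qT(\theta)$ in place of $s_q$.

Take $K$ so large that $w\le\pi/(8Q)$. Then every $-\varphi_j$ is regular. Outside a subset of $[0,4\pi]$ of measure at most $32pw$, every $\theta-\varphi_j$ is regular as well. For such $\theta$, \eqref{eq:parity} gives
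\[
\|T(\theta)^\dagger\Pi_qT(\theta)-s_q(\theta)\Pi_q\|\le p\eta,
\]
because the even number of factors $\sgn\sin(-\varphi_j)=-1$ cancel. It follows that
\[
\int_0^{4\pi}\bigl\|H_I(\theta)-CH_D(s(\theta))C\bigr\|\,d\theta=O\bigl(Jn^2p(\eta+w)\bigr).
\]
By \eqref{eq:duh}, the same bound holds for $\|\cU_{H_I}(4\pi,0)-C(U_D\otimes I)C\|$. Since $p$ is even, \eqref{eq:echo} gives $\|T(4\pi)-I\|\le p\eta$. A polynomially large $K$ makes the sum of these errors at most $\delta$.
\end{proof}

\subsection{A clock of unpolarized spins}

We add $N$ clock qubits, with Pauli operators $X^c_l,Y^c_l,Z^c_l$, and define the time-independent $2$-local Hamiltonian
\begin{equation}\label{eq:Hc}
H_c=\frac12\sum_{l=1}^NZ^c_l+G_0+\frac1{\sqrt N}\sum_{l=1}^N\bigl(X^c_lG_1+Y^c_lG_2\bigr).
\end{equation}

\begin{lem}\label{lem:clock}
Let $R$ be the length of a standard Gaussian vector in $\mathbb R^2$, and let $\Lambda=\|G_1\|+\|G_2\|$. Then
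\[
\bigl|\tau(e^{-4\pi iH_c})-\E_R\,\tau\bigl(\cU_{G_R}(4\pi,0)\bigr)\bigr|=O\bigl(\Lambda^3/\sqrt N\bigr).
\]
\end{lem}

\begin{proof}
Pass to the interaction picture of $\frac12\sum_lZ^c_l$, whose propagator at time $4\pi$ is $I$. Then $e^{-4\pi iH_c}$ is exactly the propagator over $[0,4\pi]$ of
\begin{equation}\label{eq:int}
G_0+\frac1{\sqrt N}\sum_{l}\bigl(X^c_lB_1(\theta)+Y^c_lB_2(\theta)\bigr),
\end{equation}
where $B_1=G_1\cos\theta+G_2\sin\theta$ and $B_2=-G_1\sin\theta+G_2\cos\theta$.

Following Lindeberg's method, we replace the pairs $(X^c_l,Y^c_l)$, one at a time, by pairs $(x_l,y_l)$ of independent standard Gaussian numbers. At step $l$, the two Hamiltonians being compared have the form $\widetilde G(\theta)+v(\theta)$. The common part $\widetilde G$ acts trivially on clock qubit $l$ and is independent of $(x_l,y_l)$. The other part is
\[
v=N^{-1/2}(\zeta_1B_1+\zeta_2B_2),\qquad(\zeta_1,\zeta_2)=(X_l^c,Y_l^c)\ \text{ or }\ (x_l,y_l).
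\]
Expand the propagator to second order in $v$ by iterating Duhamel's formula. All propagators are unitary, so the remainder has norm at most $\frac16\bigl(\int_0^{4\pi}\|v\|\bigr)^3$. In both cases its expectation is $O(\Lambda^3N^{-3/2})$.

The $\zeta_i$ commute with $\widetilde G$, $B_1$ and $B_2$. So the expected normalized traces of the terms of order at most two depend on the $\zeta_i$ only through $\E\,\tau(\zeta_i)$ and $\E\,\tau(\zeta_i\zeta_j)$. In both cases these moments vanish, except that $\E\,\tau(\zeta_i^2)=1$. Each step thus costs $O(\Lambda^3N^{-3/2})$, and all $N$ steps cost $O(\Lambda^3/\sqrt N)$.

After the last step, \eqref{eq:int} has become $G_0+xB_1+yB_2$ for a standard Gaussian vector $(x,y)=(R\cos\psi,R\sin\psi)$. This equals $G_R(\theta+\psi)$. By periodicity, $\cU_{G_R}(\psi+4\pi,\psi)$ is unitarily conjugate to $\cU_{G_R}(4\pi,0)$, so its trace does not depend on $\psi$.
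\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Since $\Pr[R>r]=e^{-r^2/2}$, we have $\Pr\bigl[R\notin[1/R_0,R_0]\bigr]\le3/R_0^2$. Choose $R_0=3/\sqrt\delta$, and then $K$ as in Lemma~\ref{lem:driven}. As $\Lambda\le4Kp$, a polynomial $N$ makes the error in Lemma~\ref{lem:clock} at most $\delta$. Lemmas~\ref{lem:sched}, \ref{lem:driven} and~\ref{lem:clock} show that $H=4\pi H_c+\alpha I$ satisfies $|\tau(e^{-iH})-\tau(U)|\le4\delta$. It remains to replace $\delta$ by $\delta/4$.
\end{proof}

Together with Proposition~\ref{prop:amp}, this gives the starting point of both reductions.

\begin{cor}\label{cor:cos}
Given an instance $x$ of a problem in DQC1 and $\delta\in(0,1)$, one can compute in time $\poly(|x|,1/\delta)$ a $2$-local Hamiltonian $H$, with polynomially bounded coefficients, such that $\tau(\cos H)\ge1-\delta$ on yes-instances and $\tau(\cos H)\le-1+\delta$ on no-instances.
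\end{cor}

\section{Proof of Theorem~\ref{thm:const}}

Under the hypotheses of Theorem~\ref{thm:const}, $E_{d-1}-2E_d\ge(1-2\rho)E_{d-1}>(1-2\rho)\varepsilon$. In view of Proposition~\ref{prop:in}, it suffices to prove the following.

\begin{thm}[Sharper form of Theorem~\ref{thm:const}]
Suppose that $E_{d-1}-2E_d\ge\gamma_0$ for a constant $\gamma_0>0$ and some $d=n^{\Theta(1)}$. Then the $2$-local problem is DQC1-hard for every constant error $0<\gamma<\gamma_0$.
\end{thm}

\begin{proof}
Fix a small constant $\delta>0$. Take $H$ from Corollary~\ref{cor:cos} with accuracy $\delta^2$. Recall that $1-\cos u\ge2u^2/\pi^2$ for $|u|\le\pi$. On a yes-instance, the average distance of an eigenvalue of $H$ from $2\pi\mathbb Z$ is therefore $O(\delta)$. On a no-instance, the same holds for the distance from $\pi+2\pi\mathbb Z$.

Let $B\ge\max\{\|H\|,\pi\}$ be a polynomial bound, and let $M$ be a power of two in $[B/\delta,2B/\delta)$. Choose $n=\poly(|x|)$ so large that $d\ge M^2/\delta^2$, and so that $n$ qubits accommodate $H$ and $\log_2M$ further qubits.

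Let $P$ have degree at most $d$ and satisfy $\|f-P\|\le E_d+\delta$, so that $\|P\|\le3$. For admissible $f$, suitable $d$ and $P$ are found by trying all degrees in the given range as in Section~\ref{sec:poly}, at a loss of $\delta$ in $\gamma_0$. Write $p(\theta)=P(\cos\theta)=\sum_{j=0}^da_j\cos j\theta$. Deleting the top term lowers the degree, so
\begin{equation}\label{eq:top}
|a_d|\ge E_{d-1}-E_d-\delta .
\end{equation}

\emph{Choosing a location.} For $j=0,\dots,d-1$, let $\theta_j=2\pi j/d$ and
\[
g_j(u)=\frac1M\sum_{l=0}^{M-1}p\Bigl(\theta_j+\frac{u+2\pi l}{d}\Bigr).
\]
The average of $g_j(u)$ over $j$ is $a_0+a_d\cos u$. So the average of $g_j(0)-g_j(\pi)$ is $2a_d$. Only an $O(\delta)$ fraction of the indices have $|\sin\theta_j|<\delta$. Hence we can find an index $j$ such that $|\sin\theta_j|\ge\delta$ and $g:=g_j$ satisfies
\begin{equation}\label{eq:gap}
|g(0)-g(\pi)|\ge2|a_d|-O(\delta).
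\end{equation}
Bernstein's inequality gives $|g'|\le3$, and telescoping gives $|g(u+2\pi)-g(u)|\le6/M$. Since $\|H\|/M\le\delta$, we conclude that
\begin{equation}\label{eq:gH}
\tau(g(H))=\begin{cases}g(0)+O(\delta)&\text{on yes-instances},\\ g(\pi)+O(\delta)&\text{on no-instances}.\end{cases}
\end{equation}

\emph{Linearizing the cosine.} Put $y(u)=\cos\theta_j-(u/d)\sin\theta_j$, and let $|u|\le8M$. The points $y(u)$ and $\cos(\theta_j+u/d)$ differ by at most $32M^2/d^2$. For small $\delta$, both are within $8M/d\le\delta^2/4$ of $\cos\theta_j$. Also $1-|\cos\theta_j|\ge\delta^2/2$. So both lie in $[-1+\delta^2/4,\,1-\delta^2/4]$, where Bernstein's inequality gives $|P'|\le6d/\delta$. Thus
\begin{equation}\label{eq:lin}
|P(y(u))-p(\theta_j+u/d)|\le\frac{192M^2}{d\,\delta}=O(\delta).
\end{equation}

\emph{The instance.} On $\log_2M$ new qubits, let $D=2\pi\sum_{i\ge0}2^i\ketbra11_i$. Its eigenvalues are $2\pi l$ for $0\le l<M$. Set
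\[
A=y(H\otimes I+I\otimes D),
\]
padded to $n$ qubits. Since $y$ is affine, $A$ is $2$-local. Since $B+2\pi M\le8M$, its spectrum lies in $[-1,1]$, and \eqref{eq:lin} gives $\tau(P(A))=\tau(g(H))+O(\delta)$. Moreover, $|\tau(f(A))-\tau(P(A))|\le E_d+\delta$.

Let $t=(g(0)+g(\pi))/2$. By \eqref{eq:top}--\eqref{eq:gH}, the number $\tau(f(A))-t$ has the sign of $g(0)-g(\pi)$ on yes-instances and the opposite sign on no-instances. Its magnitude is at least
\[
|a_d|-E_d-O(\delta)\ge E_{d-1}-2E_d-O(\delta)>\gamma
\]
for small $\delta$. If $g(0)<g(\pi)$, we use $H+\pi I$ in place of $H$, which exchanges the two cases.
\end{proof}

\begin{rmk}\label{rmk:var}
The functional $f\mapsto\frac1{2d}\sum_{j=0}^{2d-1}(-1)^jf(\cos(\pi j/d))$ has norm one and takes the value $a_d$ on $P$. On $f$ its magnitude is at most $\mathrm{Var}(f)/(2d)$, where $\mathrm{Var}$ is the total variation. Letting $\delta\to0$ in \eqref{eq:top} gives $E_{d-1}-2E_d\le\mathrm{Var}(f)/(2d)$. So the ratio condition yields a constant error, here or in the reduction of~\cite{Ji}, only when $\mathrm{Var}(f)=\Omega(d)$. Monotone functions such as $e^{-\beta x}$ are covered by Theorem~\ref{thm:lip}.
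\end{rmk}

\section{Proof of Theorem~\ref{thm:lip}}

\subsection{Extracting a cosine}

\begin{lem}\label{lem:cos}
Let $c,C,\sigma>0$ be constants and $\varepsilon=n^{-C}$. Suppose that $f$ is admissible and that its restriction to $[-1+\sigma,1-\sigma]$ has $\varepsilon$-approximate degree at least $n^c$. Put $B=n^{c/8}$. For all large $n$, one can compute in time $\poly(n)$
\begin{itemize}
\item a positive integer $\xi$ and a diagonal $1$-local Hamiltonian $D$ on $O(\log^2n)$ qubits,
\item a real polynomial $q$ of degree $O(1)$ and a number $\lambda\ge n^{-O(1)}$,
\end{itemize}
such that every $u\in[-B,B]$ satisfies $\|(uI+D)/\xi\|\le1-\sigma/4$ and
\begin{equation}\label{eq:synth}
\Bigl|\tau\Bigl(f\Bigl(\frac{uI+D}{\xi}\Bigr)\Bigr)-q(u)-\lambda\cos u\Bigr|\le\frac\lambda4 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: a large Fourier coefficient.}
Fix a smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1+\sigma,1-\sigma]$ and is supported in $[-1+\sigma/2,1-\sigma/2]$. Then $\chi f$ has Lipschitz constant $L=\poly(n)$. For $\xi\in\mathbb Z$, let $c_\xi=\frac1{2\pi}\int\chi(x)f(x)e^{-i\xi x}dx$.

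Parseval's identity gives $\sum_\xi\xi^2|c_\xi|^2\le L^2$. With $\Xi=\lceil32L^2/\varepsilon^2\rceil$, the Cauchy--Schwarz inequality then gives $\sum_{|\xi|>\Xi}|c_\xi|\le\varepsilon/4$. For $|\xi|\le n^c/10$, the Taylor polynomial of $e^{i\xi x}$ of degree $\lceil n^c\rceil-1$ has error at most $(e/10)^{n^c}$ on $[-1,1]$. So these low frequencies sum to within $\varepsilon/4$ of a polynomial of degree less than $n^c$.

By the degree hypothesis, the remaining coefficients have absolute sum at least $\varepsilon/2$. As $|c_{-\xi}|=|c_\xi|$, there is an integer $\xi$ with
\[
n^c/10<\xi\le\Xi,\qquad|c_\xi|\ge\frac{\varepsilon}{4\Xi}\ge S:=n^{-C_1},
\]
for a constant $C_1\ge1$.

We now fix the other parameters. Let $k\ge2$ be a constant integer with $n^{-ck/4}\le S^4$. Let $M$ be a power of two in $[n^{c/2},2n^{c/2})$, and put $W=n^{c/4}$ and $r=\lceil2\log_2(1/S)\rceil$. Implied constants may depend on $k$ and $\sigma$. We use three independent random variables:
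\begin{itemize}
\item $D_1$, a sum of $k$ independent uniform variables on $\{0,2\pi,\dots,2\pi(M-1)\}$;
\item $D_2$, a sum of $r$ independent uniform variables on $[-\pi/2,\pi/2]$;
\item $T$, a sum of $k$ independent uniform variables on $[0,2\pi]$, used only in the analysis.
\end{itemize}
Put $g(u)=\E f((u+D_1)/\xi)$. Below, $f$ is evaluated only within distance $O(M/\xi)=O(n^{-c/2})$ of the support of $\chi$. For large $n$, these points lie in $[-1+\sigma/3,1-\sigma/3]$.

\emph{Step 2: localizing the coefficient.}
Let $Y=(D_1+T)/\xi$, so that $0\le Y=O(n^{-c/2})$. Define
\[
G(x)=\E\bigl[f(x+Y)e^{-i\xi(x+Y)}\bigr],\qquad(\mathcal A\psi)(x)=\E\,\psi(x-Y).
\]
Take $\psi=\sum_{j=0}^{k-1}(1-\mathcal A)^j\chi$. Then $\int|\psi|=O(1)$ and $\mathcal A\psi=\chi-(1-\mathcal A)^k\chi$. Smoothness of $\chi$ gives $\|(1-\mathcal A)^k\chi\|=O(n^{-ck/2})=o(S)$. Consequently,
\[
\int G(x)\psi(x)\,dx=\int f(x)e^{-i\xi x}(\mathcal A\psi)(x)\,dx=2\pi c_\xi+o(S).
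\]
So $|G(x_0)|=\Omega(S)$ at some point $x_0$ in the support of $\psi$. Put $u_0=\xi x_0$. Since $e^{-iD_1}=1$, this says that
\begin{equation}\label{eq:loc}
\bigl|\E\bigl[g(u_0+T)e^{-iT}\bigr]\bigr|=\Omega(S).
\end{equation}

\emph{Step 3: separating the harmonics.}
Let $\Delta$ be the forward difference with step $2\pi$. Each summand of $D_1$ makes one difference telescope, so $|\Delta^kg|\le(2/M)^k$. For $v\in[0,2\pi)$, let $Q_v$ be the polynomial of degree less than $k$ that agrees with $u\mapsto g(u_0+u)$ at $v,v+2\pi,\dots,v+2\pi(k-1)$. If $u=v+2\pi j\in[0,W]$, summing the differences gives
\begin{equation}\label{eq:quasi}
|g(u_0+u)-Q_v(u)|\le\binom jk\Bigl(\frac2M\Bigr)^k\le\Bigl(\frac WM\Bigr)^k\le S^4 .
\end{equation}
In particular, $|Q_v|\le2$ at these points. Lagrange interpolation at $k$ of them, spaced $\Omega(W)$ apart, shows that $|Q_v|=O(1)$ on $[0,W]$.

For $j\in\mathbb Z$, let $q_j(u)=\frac1{2\pi}\int_0^{2\pi}Q_v(u)e^{-ijv}dv$. These polynomials have degree less than $k$, are uniformly $O(1)$ on $[0,W]$, and satisfy $q_{-j}=\overline{q_j}$. Expanding each coefficient of $Q_v$ in a Fourier series in $v$ gives
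\begin{equation}\label{eq:harm}
Q(u):=Q_{u\bmod2\pi}(u)=\sum_{j\in\mathbb Z}q_j(u)e^{iju}\qquad\text{in }L^2[0,W].
\end{equation}
We may therefore integrate this series term by term against bounded densities. For a bounded random variable $\zeta$ with characteristic function $\phi$, and a polynomial $P$ of degree less than $k$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\E\bigl[P(u+\zeta)e^{ij\zeta}\bigr]=\sum_{l=0}^{k-1}\frac{P^{(l)}(u)\,\phi^{(l)}(j)}{i^l\,l!}.
\end{equation}
The characteristic function of $T$ vanishes to order $k$ at every nonzero integer. Thus $\E[Q(T)e^{-iT}]=\E\,q_1(T)$. By \eqref{eq:loc} and \eqref{eq:quasi},
\[
S':=\max_{[0,W]}|q_1|=\Omega(S).
\]
All norms on polynomials of degree less than $k$ are equivalent. After rescaling $[0,W]$ to $[0,1]$, this yields a point $u_*\in[W/3,2W/3]$ with $|q_1(u_*)|=\Omega(S')$. It also yields, on $[0,W]$,
\begin{equation}\label{eq:der}
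|q_1^{(l)}|=O(S'W^{-l}),\qquad|q_j^{(l)}|=O(W^{-l})\quad\text{for all }j.
\end{equation}

\emph{Step 4: removing the higher harmonics.}
The characteristic function of $D_2$ is $\phi(t)=s(t)^r$, where $s(t)=\sin(\pi t/2)/(\pi t/2)$. Thus $\phi(1)=(2/\pi)^r\ge S^2/2$. For $|t|\ge1$ we have $|s(t)|\le2/(\pi|t|)$, and $|s^{(l)}(t)|=O(1/|t|)$ for $l<k$. The product rule gives
\begin{equation}\label{eq:phi}
|\phi^{(l)}(j)|=O(r^l)\,\phi(1)\,|j|^{-r}\qquad(j\ne0,\ l<k).
\end{equation}
Let $|u-u_*|\le2B$, so that $u+D_2\in[0,W]$. We average \eqref{eq:harm} at $u+D_2$ and apply \eqref{eq:taylor}--\eqref{eq:phi}.
\begin{itemize}
\item The term $j=0$ gives a real polynomial $\tilde q(u)$ of degree less than $k$.
\item The terms $j=\pm1$ give $2\phi(1)\Re\bigl(q_1(u_*)e^{iu}\bigr)+O\bigl(\phi(1)S'(B+r)/W\bigr)$.
\item The terms with $|j|\ge2$ give $O(\phi(1)2^{-r})=O(\phi(1)S^2)$ in total.
\end{itemize}
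The error $S^4$ from \eqref{eq:quasi} is also $O(\phi(1)S^2)$. Put $\lambda=2\phi(1)|q_1(u_*)|$. Then $\lambda=\Omega(\phi(1)S')$, so all the errors are $o(\lambda)$. Also $S^4\le\lambda\le1$ for large $n$.

Choose $u'$ within distance $\pi$ of $u_*$ such that $q_1(u_*)e^{iu'}>0$. With $u_1=u_0+u'$ and $q(u)=\tilde q(u'+u)$, we have, uniformly for $|u|\le B$,
\begin{equation}\label{eq:final}
\E f\Bigl(\frac{u+u_1+D_1+D_2}{\xi}\Bigr)=q(u)+\lambda\cos u+o(\lambda).
\end{equation}

\emph{Step 5: discretization and computation.}
Round $u_1$ to a fine inverse-polynomial grid. Replace each summand of $D_2$ by a uniform variable on $2^{O(\log n)}$ equally spaced points of $[-\pi/2,\pi/2]$. Since $f$ is Lipschitz, \eqref{eq:final} remains valid. A uniform variable on $2^l$ equally spaced points is an affine function of $l$ fair bits. Hence $u_1+D_1+D_2$ is distributed as a random eigenvalue of a diagonal $1$-local Hamiltonian $D$ on $O(\log^2n)$ qubits.

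To find the data, try all of the polynomially many pairs $(\xi,u_1)$ with $\xi\le\Xi$ that meet the norm condition of the lemma. The operator $D$ has polynomially many distinct eigenvalues, and their multiplicities are obtained by convolution. So the left side of \eqref{eq:final} can be tabulated to accuracy $o(S^4)$ on a fine inverse-polynomial grid in $[-B,B]$. Finding $q$ of degree less than $k$ and $\lambda\in[S^4,1]$ with error at most $\lambda/8$ on this grid is a linear program. By \eqref{eq:final}, it is feasible for some pair. Any solution has $|q|\le3$ on the grid, and hence $|q'|=O(1)$ on $[-B,B]$. So \eqref{eq:synth} holds between the grid points as well.
\end{proof}

\subsection{The reductions}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
Membership in DQC1 is Proposition~\ref{prop:in}. Decreasing $\varepsilon$ if necessary, we may assume that $\varepsilon=n^{-C}$ and that the degree in question is at least $n^c$.

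(ii) Take $H$ from Corollary~\ref{cor:cos} with $\delta=1/4$. Choose $n=\poly(|x|)$ so large that $\|H\|\le n^{c/8}$, and so that $n$ qubits accommodate both $H$ and the operator $D$ of Lemma~\ref{lem:cos}. Let
\[
A=(H\otimes I+I\otimes D)/\xi,\qquad t=\tau(q(H)).
\]
Then $A$ is $2$-local and $\|A\|<1$. Since $q$ has constant degree, $t$ can be computed in polynomial time by expanding $q(H)$ in Pauli operators. Averaging \eqref{eq:synth} over the eigenvalues $u$ of $H$ gives
\[
|\tau(f(A))-t-\lambda\,\tau(\cos H)|\le\lambda/4 .
\]
Thus $\tau(f(A))\ge t+\lambda/2$ on yes-instances and $\tau(f(A))\le t-\lambda/2$ on no-instances. Here $\lambda$ is at least a fixed inverse polynomial in $n$, which depends only on $f$.

(i) Consider the admissible functions $F_\pm(y)=f(\pm(1-2y^2))$ on $[-1,1]$. Let $I_0=[-\sqrt3/2,\sqrt3/2]$ and $d_0=\lceil n^{c/2}\rceil$. We claim that, for at least one sign, every polynomial of degree at most $d_0$ differs from $F_\pm$ by more than $\varepsilon/2$ somewhere on $I_0$.

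Suppose not. Taking even parts of the two approximants, we obtain polynomials $P_\pm$ of degree at most $d_0/2$ with
\[
|f-P_+|\le\varepsilon/2\ \text{ on }[-1/2,1],\qquad|f-P_-|\le\varepsilon/2\ \text{ on }[-1,1/2].
\]
Both are bounded by $e^{O(d_0)}$ on $[-1,1]$. Let $b(x)$ be the probability that a binomial variable with $l$ trials and success probability $(1+x)/2$ exceeds $l/2$. This is a polynomial of degree at most $l$ with values in $[0,1]$. By Hoeffding's inequality, $b\le e^{-l/8}$ on $[-1,-1/2]$ and $1-b\le e^{-l/8}$ on $[1/2,1]$. For some $l=O(d_0+\log(1/\varepsilon))$, the polynomial $bP_++(1-b)P_-$ is therefore within $\varepsilon$ of $f$ on $[-1,1]$. Its degree is $O(n^{c/2})$, a contradiction.

By estimating the two best approximation errors as in Section~\ref{sec:poly}, we can select for each $n$ a sign for which the error exceeds $\varepsilon/4$. The selected family $F$ satisfies the hypothesis of part~(ii). Let $A'$ be the $2$-local instance constructed there for $F$. Then $A=\pm(I-2A'^2)$ is $4$-local, has spectrum in $[-1,1]$, and satisfies $f(A)=F(A')$.
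\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ex}]
For (i), take $H$ from Corollary~\ref{cor:cos} with $\delta<1-\gamma$. Choose $n$ so that $T\ge\|H\|+\pi$, and use $A=H/T$ or $A=(H+\frac\pi2I)/T$. For (ii), Bernstein's bound $E_d(|x|)=\Omega(1/d)$~\cite{DL} holds on $[-1/2,1/2]$ by scaling, so Theorem~\ref{thm:lip}(ii) applies with $\varepsilon=1/n$. For (iii), the functions $e^{-\beta x}$, $x^p$, $1/(\kappa x)$ and $\log x/\log\kappa$ are admissible on the stated domains. Each changes by $\Omega(1)$ on an interval of length $n^{-\Omega(1)}$. By Markov's inequality, each has approximate degree $n^{\Omega(1)}$ at a small constant error, and Theorem~\ref{thm:lip}(i) applies.
\end{proof}

\section{Conclusions}

Logarithmic locality is not needed for the DQC1-hardness of normalized trace estimation. Two-body interactions already reproduce the normalized trace of any circuit. At inverse-polynomial error, polynomially large approximate degree makes every admissible function complete at locality four. The following questions remain open.

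\begin{enumerate}
\item Which functions are hard at constant locality and constant error? Theorem~\ref{thm:const} and Corollary~\ref{cor:ex}(i) concern functions with many oscillations. We do not know the answer for a smoothed step function.
\item Can locality four be lowered for functions such as $e^{-\beta x}$, whose degree is large only near an endpoint? Does the partition function stay hard at constant locality if every local term must be positive semidefinite?
\item The interaction graph of \eqref{eq:Hc} has unbounded degree. Does hardness persist for bounded degree, or in one dimension as asked in~\cite{Bra}?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:amp}}\label{app}

Let $U_x$ accept with probability $(1+\mu)/2$, where $|\mu|\ge1/p$. The initial state is proportional to $I+Z_1$, and the accepting projection is $(I-Z_1)/2$. Hence the circuit $T=-Z_1U_xZ_1U_x^\dagger$ has $\tau(T)=\mu$. Take $M$ copies $T_1,\dots,T_M$ on disjoint registers, and put
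\[
\overline T=\frac1{2M}\sum_{j=1}^M(T_j+T_j^\dagger).
\]
A uniformly random eigenvalue $\omega\in[-1,1]$ of $\overline T$ has mean $\mu$ and variance at most $1/M$. Except with probability $4p^2/M$, it has the sign of $\mu$ and satisfies $|\omega|\ge1/(2p)$.

Add one qubit. Let $W$ be the propagator over $\theta\in[0,1]$ of
\[
\Lambda\bigl((1-\theta)\,Z\otimes I+\theta\,X\otimes\overline T\bigr).
\]
On an eigenvector of $\overline T$ with $|\omega|\ge1/(2p)$, this is a one-qubit Hamiltonian with gap at least $\Lambda/(2p)$. Its derivative is constant and has norm at most $2\Lambda$. Proposition~\ref{prop:ad} shows that $WZW^\dagger=\sgn(\omega)X+O(p^3/\Lambda)$ on this block. Therefore
\[
\tau(XWZW^\dagger)=\sgn\mu+O\bigl(p^2/M+p^3/\Lambda\bigr).
\]
Polynomially large $M$ and $\Lambda$ make the error at most $\delta/2$.

It remains to implement $W$ without clean qubits. We have
\[
X\otimes(T_j+T_j^\dagger)=\bigl(\ketbra10\otimes T_j+\ketbra01\otimes T_j^\dagger\bigr)+\bigl(\ketbra10\otimes T_j^\dagger+\ketbra01\otimes T_j\bigr).
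\]
The two brackets are the conjugates of $X\otimes I$ by controlled-$T_j$ and by controlled-$T_j^\dagger$. So their exponentials have exact circuits of polynomial size. Discretizing time and applying the Trotter formula gives a polynomial-size circuit $\widetilde W$ with $\|\widetilde W-W\|\le\delta/4$. The circuit $U=X\widetilde WZ\widetilde W^\dagger$ has the required trace.\qed

\begin{thebibliography}{99}\small

\bibitem{Bar} A.~Barenco, C.~H.~Bennett, R.~Cleve, D.~P.~DiVincenzo, N.~Margolus, P.~Shor, T.~Sleator, J.~A.~Smolin, and H.~Weinfurter. Elementary gates for quantum computation. \emph{Phys. Rev. A} 52, 3457, 1995.

\bibitem{Bra} F.~G.~S.~L.~Brand\~ao. \emph{Entanglement Theory and the Quantum Simulation of Many-Body Physics}. PhD thesis, 2008. arXiv:0810.0026.

\bibitem{CM} C.~Cade and A.~Montanaro. The quantum complexity of computing Schatten $p$-norms. In \emph{TQC}, 2018. arXiv:1706.09279.

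\bibitem{DL} R.~A.~DeVore and G.~G.~Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{EHL} R.~Edenhofer, A.~Hasegawa, and F.~Le~Gall. Dequantization and hardness of spectral sum estimation. arXiv:2509.20183, 2025.

\bibitem{FKM} K.~Fujii, H.~Kobayashi, T.~Morimae, H.~Nishimura, S.~Tamate, and S.~Tani. Power of quantum computation with few clean qubits. In \emph{ICALP}, 2016.

\bibitem{GVV} D.~Goderis, A.~Verbeure, and P.~Vets. Non-commutative central limits. \emph{Probab. Theory Related Fields} 82, 527--544, 1989.

\bibitem{GCD} C.~Gyurik, C.~Cade, and V.~Dunjko. Towards quantum advantage via topological data analysis. \emph{Quantum} 6, 855, 2022.

\bibitem{Hahn} E.~L.~Hahn. Spin echoes. \emph{Phys. Rev.} 80, 580, 1950.

\bibitem{JRS} S.~Jansen, M.-B.~Ruskai, and R.~Seiler. Bounds for the adiabatic approximation with applications to quantum computation. \emph{J. Math. Phys.} 48, 102111, 2007.

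\bibitem{Ji} Z.~Ji, T.~Li, C.~Shao, X.~Wang, and Y.~Zhang. DQC1-completeness of normalized trace estimation for functions of log-local Hamiltonians. arXiv:2604.01519, 2026.

\bibitem{KL} E.~Knill and R.~Laflamme. Power of one bit of quantum information. \emph{Phys. Rev. Lett.} 81, 5672, 1998.

\bibitem{LCYY} D.~W.~Leung, I.~L.~Chuang, F.~Yamaguchi, and Y.~Yamamoto. Efficient implementation of coupled logic gates for quantum computation. \emph{Phys. Rev. A} 61, 042310, 2000.

\bibitem{LKBH} D.~Lowe, M.~S.~Kim, R.~Bondesan, and R.~Hayakawa. Complexity of normalized persistence problems for topological data analysis and local Hamiltonians. arXiv:2607.03278, 2026.

\bibitem{Nag} D.~Nagaj. Universal 2-local Hamiltonian quantum computing. arXiv:1002.0420, 2010.

\bibitem{Shi} J.~H.~Shirley. Solution of the Schr\"odinger equation with a Hamiltonian periodic in time. \emph{Phys. Rev.} 138, B979, 1965.

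\bibitem{SJ} P.~W.~Shor and S.~P.~Jordan. Estimating Jones polynomials is a complete problem for one clean qubit. \emph{Quantum Inf. Comput.} 8, 681--714, 2008.

\bibitem{Zen} C.~Zener. Non-adiabatic crossing of energy levels. \emph{Proc. R. Soc. Lond. A} 137, 696--702, 1932.

\end{thebibliography}
\end{document}
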